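\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\oE}{\overleftrightarrow{E}}
\newcommand{\Four}{\mathrm{Four}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\coc}{\mathrm{coc}}
\newcommand{\cc}{\mathrm{cc}}

\begin{document}

\title{Subgraphs versus Orientations:\\ A proof by toggling one arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Add a fixed set of arcs to a graph $G$, and prescribe which of them must lie on a directed cycle and which must not. Bernardi and Fang proved that as many orientations as subgraphs of $G$ meet the prescription, and that the count is the same for fourientations with any given set of solid edges. We prove this theorem in a few lines, by an explicit involution that asks one reachability question and then adds or removes one arc.

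The same method proves their companion theorem on classes under cycle, cocycle and cycle-cocycle reversal, with one argument for all three equivalence relations.
\end{abstract}

\maketitle

\section{Introduction}
A graph has as many orientations as spanning subgraphs, and this equality often survives when connectivity conditions are imposed on both sides. For instance, the orientations in which a fixed root can be reached from everywhere are as numerous as the connected spanning subgraphs~\cite{Gi}. Bernardi and Fang~\cite{BF} recently placed this fact in an infinite family of identities. The purpose of this article is to give a short bijective proof of their theorem.

Here is the setting. Take a graph $G=(V,E)$ and sets $A,B\subseteq V^2$. We read a spanning subgraph as a digraph by allowing both directions on each of its edges. An orientation or a subgraph is \emph{$(A,B)$-valid} if, once the pairs in $A\cup B$ are added to it as extra arcs,
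\begin{itemize}
\item[(a)] no arc of $A$ lies on a directed cycle, and
\item[(b)] every arc of $B$ lies on a directed cycle.
\end{itemize}
The theorem says that valid orientations and valid subgraphs are equal in number. Its full form concerns \emph{fourientations}~\cite{GS,BH}, in which each edge carries any subset of its two arcs. An edge carrying neither arc or both is \emph{solid}, and the assertion is that the number of valid fourientations with solid edge set $S$ is the same for all $S\subseteq E$.

Our proof is the following rule, applied to an edge $e$ with endpoints $x$ and $y$. To \emph{toggle} an arc is to add it if it is absent and to remove it if it is present.
\begin{quote}
\emph{If $x$ can reach $y$ without using $e$ (the extra arcs being allowed), toggle the arc $(x,y)$ of $e$. Otherwise, toggle the arc $(y,x)$ of $e$.}
\end{quote}
In the first case the toggled arc can be bypassed. In the second case it lies on no cycle through another arc than its opposite. Either way, validity is unaffected. The rule is an involution, and it exchanges the solid and the non-solid states of $e$.

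The idea of changing one edge at a time comes from~\cite{BF}, and in percolation it goes back to McDiarmid~\cite{McD}. The closest precursor of our rule is \cite[Lemma~3.9]{BF}: validity is kept when a cyclic 1-way edge is made 2-way, or when an acyclic one is deleted. That operation is not injective. The proof in~\cite{BF}, which is the only earlier one we know, compares the counts through a monotonicity lemma and two further claims, with three path-splicing arguments. What is new here is to use the same test for all four states of the edge, which makes those steps unnecessary. Related identities and bijections, for other connectivity and flow conditions, appear in~\cite{Be,KM,EF}.

The second theorem of~\cite{BF} counts valid fourientations up to reversal of cycles, of cocycles, or of both. It is proved there by analyzing, for each of the three relations, an auxiliary graph whose vertices are equivalence classes. In Section~\ref{sec:classes} we instead pick one representative per class and toggle an arc as before. All our proofs are self-contained.

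\section{Notation}
Throughout, $G=(V,E)$ is a finite graph, possibly with loops and multiple edges, and subgraphs are spanning. Each edge gives two opposite arcs $a$ and $-a$, which are distinct even for a loop. The set of all these arcs is $\oE$, and we write $a=(x,y)$ when $a$ has tail $x$ and head $y$.

A \emph{fourientation} is a subset $\phi\subseteq\oE$. An edge is \emph{0-way}, \emph{1-way} or \emph{2-way} according to how many of its arcs are in $\phi$, and it is \emph{solid} unless it is 1-way. Thus $\phi$ is an orientation when no edge is solid, and it encodes a subgraph when all edges are. We write $\phi\setminus e$ for $\phi$ with both arcs of the edge $e$ removed.

We fix $A,B\subseteq V^2$, and regard $K=A\cup B$ as a set of new arcs, disjoint from $\oE$. Let $D(\phi)$ be the digraph on $V$ with arc set $\phi\cup K$. A vertex $x$ can \emph{reach} $y$ if there is a directed path, possibly of length zero, from $x$ to $y$. By a \emph{cycle} we mean a directed cycle without repeated vertices, other than the pair $\{a,-a\}$ of arcs of a single edge. In particular, a cycle never uses both arcs of an edge. An arc is \emph{cyclic} if its head can reach its tail. For an arc of $K$, this is the same as lying on a cycle.

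\begin{definition}
Let $\Cyc_K(\phi)$ be the set of arcs of $K$ that are cyclic in $D(\phi)$. We call $\phi$ \emph{$(A,B)$-valid}, or just \emph{valid}, if $A\cap\Cyc_K(\phi)=\emptyset$ and $B\subseteq\Cyc_K(\phi)$. The valid fourientations with solid edge set $S$ form the set $\Four_{G,S}(A,B)$.
\end{definition}

\section{A bijection for subgraphs, orientations and fourientations}
We first state the theorem and its bijective form, then record a consequence, and then give the proof.

\subsection{Main result}
\begin{theorem}[{\cite[Theorem 3.1]{BF}}]\label{thm:main}
For all $G$, $A$ and $B$, the cardinality of $\Four_{G,S}(A,B)$ is the same for every $S\subseteq E$.
\end{theorem}

The extreme choices $S=\emptyset$ and $S=E$ give:

\begin{corollary}
A graph has as many $(A,B)$-valid orientations as $(A,B)$-valid subgraphs.
\end{corollary}

For each edge $e$, fix one of its arcs $a=(x,y)$, and define
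\[
\tau_e(\phi)=
\begin{cases}
\phi\,\triangle\,\{a\} & \text{if $x$ can reach $y$ in $D(\phi\setminus e)$,}\\
\phi\,\triangle\,\{-a\} & \text{otherwise,}
\end{cases}
\]
where $\triangle$ is symmetric difference.

\begin{proposition}\label{prop:tau}
The map $\tau_e$ is an involution on fourientations. It switches $e$ between solid and 1-way, leaves the other edges alone, and preserves $\Cyc_K$.
\end{proposition}

So $\tau_e$ is a bijection from $\Four_{G,S}(A,B)$ to $\Four_{G,S\triangle\{e\}}(A,B)$, and Theorem~\ref{thm:main} follows. Applying each $\tau_e$ once, in a fixed order, gives a bijection from orientations to subgraphs that preserves $\Cyc_K$. It does not depend on how $K$ is split into $A$ and $B$.

\begin{example}
Let $G$ consist of two parallel edges $e,f$ joining $u$ and $v$, and let $K=\{(u,v)\}$. Fix the arc $(v,u)$ on both edges, and apply $\tau_e$ and then $\tau_f$. The three orientations in which $v$ can reach $u$ go to the three subgraphs connecting $u$ and $v$:
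\[
\begin{array}{l|cccc}
\text{arc of } e & (v,u) & (v,u) & (u,v) & (u,v)\\
\text{arc of } f & (v,u) & (u,v) & (v,u) & (u,v)\\ \hline
\text{subgraph} & \{f\} & \{e,f\} & \{e\} & \emptyset
\end{array}
\]
\end{example}

\subsection{An enumerative consequence}
The next statement is a bijective form of the generating function identity \cite[Corollary 3.6]{BF}.

\begin{corollary}
The pairs $(\alpha,M)$, where $\alpha$ is an orientation of $G$ and $M\subseteq\alpha$, are in bijection with the fourientations $\phi$ of $G$, in such a way that $M$ is the set of arcs of $\phi$ on 1-way edges, and an arc of $M$ is cyclic in $(V,\alpha)$ if and only if it is cyclic in $(V,\phi)$.
\end{corollary}

\begin{proof}
For each $M$, delete the edges underlying $M$, and apply the above bijection to the remaining graph with $K=M$. Arcs of $M$ with the same tail and the same head are cyclic together, so they may be merged in $K$.
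\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
It remains to prove Proposition~\ref{prop:tau}.

\begin{lemma}\label{lem:toggle}
Let $\phi$ be a fourientation, and let $a=(x,y)$ be either arc of an edge $e$.
\begin{itemize}
\item[(i)] If $x$ can reach $y$ in $D(\phi\setminus e)$, then toggling $a$ does not change the reachability relation of $D(\phi)$.
\item[(ii)] Otherwise, toggling $-a$ does not change the set of cycles of $D(\phi)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Any use of $a$ can be replaced by a path from $x$ to $y$ in $D(\phi\setminus e)$.

(ii) The rest of a cycle through $-a$ would be a path from $x$ to $y$ in $D(\phi\setminus e)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tau}]
The arc toggled by $\tau_e$ depends only on $\phi\setminus e$, which $\tau_e$ does not change. Hence $\tau_e$ is an involution. It changes the number of arcs on $e$ by one, so it switches $e$ between solid and 1-way. Finally, $\Cyc_K(\phi)$ is determined by the reachability relation of $D(\phi)$, and also by the set of cycles of $D(\phi)$. By Lemma~\ref{lem:toggle}, one of these two is preserved.
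\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Classes of valid fourientations under cycle and cocycle reversals}\label{sec:classes}
We now turn to the second theorem of~\cite{BF}.

\subsection{Results for equivalence classes}
A \emph{cycle of $\phi$} is a cycle of $D(\phi)$ with no arc in $K$. For $U\subseteq V$, let $\delta(U)$ be the set of arcs of $\oE$ that enter $U$. We call $U$ \emph{closed} for $\phi$ if no arc of $\phi$ leaves $U$ and no arc of $K$ enters or leaves $U$. A \emph{cocycle of $\phi$} is a nonempty set $\delta(U)$ with $U$ closed. These are the $(A,B)$-cocycles of~\cite{BF}, listed together with their 0-way edges. To \emph{reverse} a cycle or a cocycle is to flip its 1-way edges.

Fix $\star\in\{\cyc,\coc,\cc\}$. The \emph{moves} of $\phi$ are its cycles if $\star=\cyc$, its cocycles if $\star=\coc$, and both if $\star=\cc$. Two fourientations are \emph{equivalent} if a sequence of reversals of moves leads from one to the other. A move is \emph{solid} if all its edges are, that is, if it is a cycle of 2-way edges or a cocycle of 0-way edges.

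Reversals preserve the strongly connected components of $D(\phi)$. Indeed, reversing a cycle preserves reachability, and when a cocycle $\delta(U)$ is reversed, no cycle crosses between $U$ and $V\setminus U$ either before or after. So validity is constant on each equivalence class. The 0-way edges and the 2-way edges are constant as well, and hence so are the solid moves.

\begin{definition}
We write $\Four_{G,S}(A,B)/\star$ for the set of equivalence classes in $\Four_{G,S}(A,B)$ that have no solid move.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.5]{BF}}]\label{thm:classes}
For all $G$, $A$, $B$ and each $\star\in\{\cyc,\coc,\cc\}$, the cardinality of $\Four_{G,S}(A,B)/\star$ is the same for every $S\subseteq E$.
\end{theorem}

When $S=E$, each class is a single subgraph $F$. It has no solid cycle exactly when it is a forest. It has no solid cocycle exactly when it is \emph{$(A,B)$-connected}, meaning that $F\cup K$ and $G\cup K$ have the same connected components once directions are ignored. Comparing with $S=\emptyset$ gives:

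\begin{corollary}\label{cor:classes}
The classes of valid orientations under cycle (resp.\ cocycle, cycle-cocycle) reversal are as numerous as the valid forests (resp.\ valid $(A,B)$-connected subgraphs, valid $(A,B)$-connected forests).
\end{corollary}

For $K=\emptyset$, Corollary~\ref{cor:classes} is due to Gioan~\cite{Gi}, and its first case goes back to Stanley~\cite{St} and to Kleitman and Winston~\cite{KW}. Bijective proofs for $K=\emptyset$ can be found in~\cite{Be,BBY,Di}. Selecting class representatives by means of an order or a weight on the edges is a known device~\cite{Ba,BH,BBY}, and Lemma~\ref{lem:rep} below adapts it to the presence of $K$. Our contribution is Lemma~\ref{lem:reduced}, which shows that one toggle can respect validity and both kinds of representatives at once.

\subsection{Proof of Theorem~\ref{thm:classes}}
Fix $S\subseteq E$, and number the edges $e_1,\dots,e_m$ so that those of $S$ come first. Give the two arcs of $e_i$ the weights $2^i$ and $-2^i$, and let $w(X)$ be the total weight of a set $X\subseteq\oE$. If $X$ is nonempty and has at most one arc on each edge, then $w(X)$ has the sign of the \emph{leading} arc of $X$, the one whose edge has the largest number. This applies to cycles and cocycles. We call a fourientation \emph{reduced} if it has no move of negative weight.

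\begin{lemma}\label{lem:reduced}
The number $r(T)$ of valid reduced fourientations with solid edge set $T$ is the same for every $T\subseteq E$.
\end{lemma}

\begin{proof}
Fix an edge $e$ with arcs $a=(x,y)$ and $-a$, and a fourientation $\psi$ in which $e$ is 0-way. Consider the four fourientations $\phi$ with $\phi\setminus e=\psi$. We show that, for one of the two arcs of $e$, toggling it preserves the following data on all four of them:
\begin{enumerate}
\item the set $\Cyc_K(\phi)$;
\item whether $\phi$ has a negative cycle;
\item whether $\phi$ has a negative cocycle.
\end{enumerate}
Choosing such an arc for each $\psi$ yields an involution that proves $r(T)=r(T\triangle\{e\})$.

The closed sets are determined by $K$ and the reachability relation of $D(\phi)$. So a toggle as in Lemma~\ref{lem:toggle}(i) preserves (1) and (3), while a toggle as in Lemma~\ref{lem:toggle}(ii) preserves (1) and (2). There are three cases.

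\smallskip\noindent
\emph{Exactly one of $x,y$ can reach the other in $D(\psi)$.} Say $x$ can reach $y$. By Lemma~\ref{lem:toggle}(i) for $a$ and Lemma~\ref{lem:toggle}(ii) for $-a$, toggling $a$ preserves (1), (2) and (3).

\smallskip\noindent
\emph{Each can reach the other.} Both toggles preserve (1) and (3). Suppose that neither preserves (2). Then $\psi$ has no negative cycle, while each of $a$ and $-a$ forms a negative cycle with some path of $\psi$. As $w(a)+w(-a)=0$, these two paths form a closed walk of negative weight in $\psi$. This walk splits into cycles of $\psi$ and pairs $\{b,-b\}$ of weight zero. So $\psi$ has a negative cycle, a contradiction.

\smallskip\noindent
\emph{Neither can reach the other.} Both toggles preserve (1) and (2). Suppose that neither preserves (3). Adding an arc only destroys the closed sets that this arc leaves. So $\psi\cup\{a,-a\}$ has no negative cocycle, while $\psi$ has closed sets $U,U'$ with $\delta(U)$ and $\delta(U')$ negative, such that $a$ leaves $U$ and $-a$ leaves $U'$. The set $U\cup U'$ contains both $x$ and $y$, and $U\cap U'$ contains neither, so both sets are closed for $\psi\cup\{a,-a\}$. Since opposite arcs cancel, $w(\delta(W))=\sum_{v\in W}w(\delta(\{v\}))$ for all $W\subseteq V$. Therefore
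\[
w(\delta(U\cup U'))+w(\delta(U\cap U'))=w(\delta(U))+w(\delta(U'))<0 .
\]
So $\psi\cup\{a,-a\}$ has a negative cocycle, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rep}
An equivalence class with solid edge set $S$ or $E$ has exactly one reduced element if it has no solid move, and has none otherwise.
\end{lemma}

\begin{proof}
The opposite of a solid move is again a move, and one of the two is negative. This proves the last assertion. Now take a class with no solid move. Solid edges are numbered first, so the leading arc of every move is on a 1-way edge. Reversing a negative move of $\phi$ therefore increases $w(\phi)$, and an element of maximum weight in the class is reduced.

For uniqueness, let $\phi\neq\phi'$ be in the class. Let $\Delta=\phi\setminus\phi'$ be the set of arcs of $\phi$ that are flipped in $\phi'$, and let $a=(x,y)$ be its leading arc. Exchanging $\phi$ and $\phi'$ if necessary, we may assume $w(a)<0$. It suffices to find a move of $\phi$ that contains $a$ and whose arcs on 1-way edges all lie in $\Delta$. Such a move has leading arc $a$, so $\phi$ is not reduced.

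Fix a sequence of reversals from $\phi$ to $\phi'$. Call an arc \emph{internal} if its ends are in the same strongly connected component of $D(\phi)$. These components do not change along the sequence. The reversed cycles consist of internal arcs, and the reversed cocycles contain none.

\smallskip\noindent
\emph{Suppose that $a$ is internal.} Then it was flipped by a cycle reversal, so cycles are moves. Let $U$ be the set of vertices that $y$ can reach using arcs of $\Delta$ and 2-way edges. No 2-way edge crosses between $U$ and $V\setminus U$, so each reversed cycle enters and leaves $U$ equally often along 1-way edges. Hence $\phi$ and $\phi'$ have the same number of internal arcs entering $U$. Equivalently, as many internal arcs of $\Delta$ enter $U$ as leave it. None leaves $U$, so $a$ does not enter $U$, and $x\in U$. A path from $y$ to $x$ along $\Delta$ and 2-way edges, together with $a$, is the required cycle.

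\smallskip\noindent
\emph{Suppose that $a$ is not internal.} Then cocycles are moves. Let $U_1,\dots,U_k$ be the closed sets whose cocycles are reversed in the sequence, and let $p(v)$ be the number of indices $i$ with $v\in U_i$. Consider an arc $b=(u,v)$ of $D(\phi)$. If $b$ is internal or in $K$, then no $U_i$ separates its ends, so $p(v)=p(u)$. Otherwise $b$ is on a 1-way edge, which is flipped from $b$ to $-b$ whenever $b$ enters $U_i$, is flipped back whenever $b$ leaves $U_i$, and is not flipped at any other step. In that case $p(v)-p(u)$ is $1$ if $b\in\Delta$ and $0$ if not. It follows that $U=\{v: p(v)\ge p(y)\}$ is closed for $\phi$, that $a$ enters $U$, and that every arc of $\phi$ entering $U$ is in $\Delta$. So $\delta(U)$ is the required cocycle.
\end{proof}

Lemmas~\ref{lem:reduced} and~\ref{lem:rep} give
\[
|\Four_{G,S}(A,B)/\star|\;=\;r(S)\;=\;r(E)\;=\;|\Four_{G,E}(A,B)/\star| .
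\]
The right-hand side depends neither on $S$ nor on the weights, which proves Theorem~\ref{thm:classes}.

\end{document}
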